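\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Mtwo}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[Two unipotent matrices and a problem of Agol and Wise]{Triangle groups, two unipotent matrices,\\ and a problem of Agol and Wise}
\author{Claude}
\date{Autonomous unpublished manuscript}

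\begin{abstract}
Lubotzky, Manning and Wilton answered a question of Agol and Wise by showing that arbitrarily long Dehn fillings of a free group can be infinite hyperbolic groups with property (T). Their proof depends on Ramanujan graphs. We give a short proof in which the necessary expanders come from two unipotent matrices over $\bF_p[t]$ and an elementary count of divisors.
\end{abstract}

\maketitle

\section{Introduction}

The residual finiteness problem for hyperbolic groups, whose negative solution was announced in 2026 \cite{OpenAI}, has long motivated the study of Dehn fillings. Let $\cP=\{P_1,\dots,P_r\}$ be a collection of subgroups of a group $G$. A choice of normal subgroups $N_i\lhd P_i$ determines the \emph{Dehn filling}
\[ G(N_1,\dots,N_r)=G/\ncl{N_1\cup\dots\cup N_r}, \]
which is \emph{peripherally finite (PF)} when every $P_i/N_i$ is finite. An assertion about \emph{all sufficiently long} PF fillings means that, for some finite set $B\subseteq G\smallsetminus 1$, it holds for every PF filling in which the $N_i$ miss $B$. The starting point of the subject is the following result.

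\begin{theorem}[\cite{Osin}; see also \cite{GM} and {\cite[Theorem 7.11]{Bowditch}}]\label{thm:filling}
If $\cP$ is a finite, almost malnormal collection of quasiconvex subgroups of a hyperbolic group $G$, then all sufficiently long PF fillings are hyperbolic.
\end{theorem}

Suppose that $G$ is also \emph{virtually special}, that is, some subgroup of finite index is the fundamental group of a compact special cube complex. Wise's Malnormal Special Quotient Theorem \cite{Wise} then provides finite index subgroups $\dot P_i<P_i$ such that the PF fillings with $N_i<\dot P_i$ are virtually special. Agol \cite[Problem 14]{AgolICM} and Wise \cite[Problem 13.16]{WiseICM} asked whether it is enough for the filling to be long.

\begin{question}\label{q:AW}
In the setting of Theorem \ref{thm:filling}, suppose that $G$ is virtually special. Must all sufficiently long PF fillings be virtually special?
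\end{question}

The main result of Lubotzky, Manning and Wilton \cite[Corollary 1.7]{LMW} is that they need not be. This note gives a simpler proof.

We work with the same group pair as \cite{LMW}. Let $G_0$ be the kernel of the map $\bZ/k*\bZ/k*\bZ/k\to\bZ/k$ which is the identity on each factor. Intersecting $G_0$ with the product of two of the factors gives three subgroups $P_{12,0},P_{13,0},P_{23,0}$. Each is a copy of one free group $P_0$, acting freely on the $k$--regular tree $T$. A normal subgroup $N$ of finite index in $P_0$ is \emph{expansive} if the graph $N\backslash T$ has spectral gap greater than $\frac12$. Section \ref{sec:triangle} has the details, and Section \ref{sec:T} proves the following criterion.

\begin{theorem}\label{thm:T}
If the three subgroups $N_{ij}\lhd P_{ij,0}$ are expansive, then the filling $G_0(N_{12},N_{13},N_{23})$ has property (T).
\end{theorem}

The real difficulty is to find expansive subgroups which miss a given finite set. This is done in Section \ref{sec:expanders}.

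\begin{proposition}\label{prop:exist}
Let $k$ be a prime greater than $2^{16}$. There are normal subgroups $K_n$ of finite index in $P_0$, for $n\geq2$, with these properties.
\begin{enumerate}
\item\label{it:long} Each nontrivial element of $P_0$ lies in only finitely many $K_n$, and $K_n\backslash T$ has girth at least $2n$.
\item\label{it:exp} $K_n$ is expansive for all large $n$.
\item\label{it:inf} $G_0(K_n,K_n,K_n)$ is infinite.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{cor:no}
Question \ref{q:AW} has a negative answer. More precisely, let $k$ be a prime greater than $2^{16}$. Then $G_0$ is free of finite rank, and the $P_{ij,0}$ form a malnormal collection of quasiconvex subgroups. For every finite $B\subseteq G_0\smallsetminus1$ there is a PF filling, along subgroups missing $B$, which is infinite, is hyperbolic, has property (T), and is not virtually special.
\end{corollary}

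\begin{proof}
The claims about $G_0$ and the $P_{ij,0}$ are Lemma \ref{lem:malnormal}, and free groups of finite rank are hyperbolic and special. Enlarge $B$ to contain the finite set from Theorem \ref{thm:filling}. For large $n$, the three copies of $K_n$ miss $B$ and are expansive. The group $\Gamma=G_0(K_n,K_n,K_n)$ is then infinite by Proposition \ref{prop:exist}, is hyperbolic by Theorem \ref{thm:filling}, and has property (T) by Theorem \ref{thm:T}.

If $\Gamma$ were virtually special, a subgroup of finite index would act freely on a finite dimensional CAT$(0)$ cube complex. That subgroup is infinite and has property (T). But every cubical action of a group with property (T) on such a complex has a fixed point \cite{NR}.
\end{proof}

Apart from textbook facts, the proof quotes only this fixed point theorem and Theorem \ref{thm:filling}. The latter serves only to show that the fillings are hyperbolic, which the negative answer itself does not require.

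\subsection{Earlier work}
In \cite{LMW}, the group $P_0$ is identified with a $p$--adic lattice coming from a quaternion algebra. Expansion is deduced from the Ramanujan--Petersson bounds, as in \cite{LPS}, and property (T) from complexes of groups and the criterion of \cite{BS}. Manning and Ruffoni \cite[\S2.3]{MR} take the same route. Varj\'u \cite{Varju} found a second supply of suitable graphs, using the work of Bourgain--Gamburd and Helfgott on expansion and growth in $\SL_2(\bF_p)$. Caprace, Conder, Kaluba and Witzel \cite{CCKW} gave explicit hyperbolic triangle groups with property (T), but with links of bounded girth, so these do not provide arbitrarily long fillings.

The methods used below are known. Playing a count of matrices against the multiplicity of an eigenvalue is the method of Sarnak and Xue \cite{SX}, and Lemma \ref{lem:count} is a polynomial version of their count. The method was applied to infinite index subgroups of $\SL_2(\bZ)$ by Gamburd \cite{Gamburd}, and to the graphs of \cite{LPS} in \cite{DSV}. The girth estimate follows Margulis \cite{Margulis}. The proof of Theorem \ref{thm:T} is a form of the angle criterion of \cite{DJ,EJ}, whose relation to the spectrum of a coset graph is explained in \cite[\S2]{CCKW}.

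Our contribution is to choose the subgroups $K_n$ so that the crudest estimates suffice. Every loss is a factor $C^n$ with $C$ independent of $k$, while the gain is $k^{n}$. The price is a large value of $k$. The statements \cite[Proposition 1.6, Corollary 1.7]{LMW} need only one $k\geq18$, but their proof reaches $k=18$ and gives nested subgroups. Ours does neither.

\subsection{Conventions}
Graphs may have multiple edges, and walks may backtrack. The zero polynomial has degree $-\infty$. A group has \emph{property (T)} if each of its unitary representations with almost invariant vectors has a nonzero invariant vector.

\section{$k$--fold triangle groups}\label{sec:triangle}

\begin{definition}
For $k\geq2$, let
\[ G=\langle x_1,x_2,x_3\mid x_1^k,\ x_2^k,\ x_3^k\rangle, \]
and let $G_0$ be the kernel of the map $G\to\bZ/k$ sending every $x_i$ to $1$. For $i<j$, put $P_{ij}=\langle x_i,x_j\rangle$ and $P_{ij,0}=P_{ij}\cap G_0$. The PF fillings of $G_0$ along the $P_{ij,0}$ are the \emph{$k$--fold triangle groups} of \cite{LMW}.
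\end{definition}

We identify each $P_{ij}$ with $P=\langle x,y\mid x^k,y^k\rangle$ by $x_i\mapsto x$, $x_j\mapsto y$. The subgroups $P_{ij,0}$ then all correspond to one subgroup $P_0\lhd P$ of index $k$.

\subsection{Malnormality}
A collection $\{H_i\}$ of subgroups of $H$ is \emph{malnormal} if $H_i\cap gH_jg^{-1}$ is trivial except when $i=j$ and $g\in H_i$. Replacing ``trivial'' by ``finite'' defines \emph{almost malnormal}.

\begin{lemma}\label{lem:malnormal}
The group $G_0$ is free of finite rank, and the $P_{ij,0}$ form a malnormal collection of quasiconvex subgroups.
\end{lemma}

\begin{proof}
The group $G_0$ has finite index in $G$ and meets every conjugate of every $\langle x_i\rangle$ trivially, so it is free of finite rank. The $P_{ij,0}$ are finitely generated, hence quasiconvex.

Let $g\in G_0$. If $\{i',j'\}\neq\{i,j\}$, the retraction $G\to P_{ij}$ killing the third generator maps $gP_{i'j'}g^{-1}$ to a finite group. So $P_{ij}\cap gP_{i'j'}g^{-1}$ is finite, and meets $G_0$ trivially. If $P_{ij}\cap gP_{ij}g^{-1}\neq1$, then $g\in P_{ij}\cap G_0$, because free factors are malnormal.
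\end{proof}

\subsection{Expansive subgroups}
Let $T$ be the Bass--Serre tree of $P$. Its edges are the elements $g\in P$, and the edge $g$ joins the vertices $g\langle x\rangle$ and $g\langle y\rangle$. Write $o$ for the vertex $\langle x\rangle$. The group $P_0$ acts simply transitively on each of the two types of vertex. So if $N<P_0$ has finite index, $N\backslash T$ is a finite, connected, $k$--regular bipartite graph with edge set $N\backslash P$.

\begin{definition}
Let $N$ be a normal subgroup of finite index in $P_0$, and let $A$ be the adjacency matrix of $N\backslash T$. Write $\lambda_1(N)$ for the least positive eigenvalue of the Laplacian $\delta=I-\frac1kA$. As in \cite{LMW}, we call $N$ \emph{expansive} if $\lambda_1(N)>\frac12$.
\end{definition}

\section{From expansion to property (T)}\label{sec:T}

For an element $g$ of order $k$, put $q_g=1-\frac1k\sum_{s=0}^{k-1}g^s$. In a unitary representation, $q_g$ is the orthogonal projection whose kernel is the fixed space of $g$.

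\begin{lemma}\label{lem:pair}
Let $N$ be a normal subgroup of finite index in $P_0$. In any representation of $P$ induced from a unitary representation of $P_0$ which is trivial on $N$,
\[ (q_x+q_y)^2\geq\lambda_1(N)\,(q_x+q_y). \]
\end{lemma}

\begin{proof}
Every unitary representation of the finite group $P_0/N$ is contained in a multiple of the regular one. It therefore suffices to treat $\ell^2(N\backslash P)$, the space of functions on the edges of $N\backslash T$. Let $D$ send such a function to the function on vertices given by summing over incident edges. Then
\[ D^*D=k(2-q_x-q_y)\qquad\text{and}\qquad DD^*=kI+A=k(2-\delta). \]
These operators have the same nonzero eigenvalues. So each eigenvalue of $q_x+q_y$ is either $2$ or an eigenvalue of $\delta$, and hence lies in $\{0\}\cup[\lambda_1(N),2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:T}]
Let $\lambda>\frac12$ be the least of the three numbers $\lambda_1(N_{ij})$. Let $\pi$ be a unitary representation of $G_0$ which is trivial on each $N_{ij}$ and has almost invariant vectors. Since $G_0$ has finite index, the induced representation $\sigma$ of $G$ also has almost invariant vectors. Since $G=G_0P_{ij}$, the restriction of $\sigma$ to $P_{ij}$ is induced from the restriction of $\pi$ to $P_{ij,0}$, so Lemma \ref{lem:pair} applies to it. Write $q_i=q_{x_i}$ and $\Delta=q_1+q_2+q_3$. In $\sigma$ we have
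\[ \Delta^2+\Delta=\sum_{i<j}(q_i+q_j)^2\ \geq\ \lambda\sum_{i<j}(q_i+q_j)=2\lambda\Delta. \]
Thus the spectrum of the positive operator $\Delta$ misses the interval $(0,2\lambda-1)$. The almost invariant vectors put $0$ in the spectrum. Being isolated, it is an eigenvalue. A nonzero vector in $\ker\Delta$ is fixed by every $x_i$, so $\sigma$ has a nonzero invariant vector, and therefore so does $\pi$.
\end{proof}

\begin{remark}
Theorem \ref{thm:T} is the property (T) half of \cite[Theorem 1.5]{LMW}, with the hypothesis on girth removed. The other half makes Theorem \ref{thm:filling} explicit: the filling is hyperbolic once each $N_{ij}\backslash T$ has girth greater than $6$. We do not use this, but recall the argument from \cite{LMW}. The filling is the fundamental group of a complex of finite groups, made of $k$ triangles with a common boundary, whose local developments have links $N_{ij}\backslash T$. If the triangles are made hyperbolic with all angles $2\pi/7$, the local developments are CAT$(-1)$. By \cite[Theorem III.$\mathcal C$.4.17]{BH}, the filling then acts properly and cocompactly on a CAT$(-1)$ complex.
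\end{remark}

\section{Elementary expanders}\label{sec:expanders}

We now prove Proposition \ref{prop:exist}. Throughout this section, $k=p$ is a prime greater than $2^{16}$.

\subsection{The setup}
Define $\phi\colon P\to\SL_2(\bF_p[t])$ by
\[ \phi(x)=\Mtwo1101,\qquad\phi(y)=\Mtwo10t1. \]

\begin{lemma}\label{lem:free}
The map $\phi$ is injective. If $d(o,\gamma o)=2m$, then the entries of $\phi(\gamma)$ have degree at most $m$.
\end{lemma}

\begin{proof}
Divide the nonzero vectors $(u,v)\in\bF_p[t]^2$ into two sets, according to whether $\deg u<\deg v$ or $\deg u\geq\deg v$. For $s\in\bF_p^\times$, the map $\phi(x^s)\colon(u,v)\mapsto(u+sv,v)$ takes the first set into the second, and $\phi(y^s)\colon(u,v)\mapsto(u,v+stu)$ takes the second into the first. Injectivity follows from the ping-pong lemma. If $d(o,\gamma o)=2m$, exactly $m$ syllables of the normal form of $\gamma$ are powers of $y$, which gives the bound on degrees.
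\end{proof}

For each $n\geq2$, choose an irreducible polynomial $f\in\bF_p[t]$ of degree $n$. Let $F=\bF_p[t]/(f)$, a field with $p^n$ elements, and let $Q=\SL_2(F)$. Let $\bar\phi\colon P\to Q$ be the reduction of $\phi$, and define
\[ K_n=P_0\cap\ker\bar\phi. \]

\begin{proof}[Proof of Proposition \ref{prop:exist}\eqref{it:long}]
Suppose that $1\neq\gamma\in K_n$ and $d(o,\gamma o)=2m$. Then $\phi(\gamma)-I$ is nonzero and divisible by $f$, so $m\geq n$. In particular a given $\gamma\neq1$ lies in only finitely many $K_n$. Any circuit in $K_n\backslash T$ can be translated by $P_0/K_n$ to pass through the image of $o$. It then lifts to a geodesic from $o$ to some $\gamma o$ with $1\neq\gamma\in K_n$, so its length is at least $2n$.
\end{proof}

\subsection{Counting closed walks}

\begin{lemma}\label{lem:count}
Let $0\leq m\leq3n$. At most $2^{4n}p^{m+3}$ matrices in $\SL_2(\bF_p[t])$ are congruent to $I$ modulo $f$ and have all entries of degree at most $m$.
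\end{lemma}

\begin{proof}
If $m<n$, the only such matrix is $I$. Otherwise write the matrix as
\[ \Mtwo{1+fa}{fb}{fc}{1+fd}, \]
where $a,b,c,d$ have degree at most $m-n\leq2n$. The determinant is $1$, so
\begin{equation}\label{eq:det}
a+d=f\cdot(bc-ad).
\end{equation}
There are $p^{m-n+1}$ choices for $a$. There are at most $p^{n+1}$ choices for $a+d$, which is a multiple of $f$ of degree at most $2n$. By \eqref{eq:det}, these choices determine $bc$.

If $bc\neq0$, it is a product of at most $4n$ irreducible factors and a unit. It thus has at most $(p-1)2^{4n}$ divisors $b$, each of which determines $c$. This accounts for at most $(p-1)2^{4n}p^{m+2}$ matrices. If $bc=0$, then $(1+fa)(1+fd)=1$, so $a=d=0$. This accounts for at most $2p^{m-n+1}\leq2^{4n}p^{m+2}$ more.
\end{proof}

\begin{lemma}\label{lem:walks}
Let $W$ be the number of closed walks of length $6n$ in $K_n\backslash T$ based at the image of $o$. Then $W\leq2^{10n}p^{3n+3}$.
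\end{lemma}

\begin{proof}
Such a walk lifts to a walk in $T$ from $o$ to $\gamma o$, where $\gamma\in K_n$ and $d(o,\gamma o)=2m$ for some $m\leq3n$. By Lemmas \ref{lem:free} and \ref{lem:count}, there are at most $2^{4n}p^{m+3}$ possibilities for $\gamma$ with a given $m$. Exactly $3n-m$ steps of the lifted walk lead away from $\gamma o$, and each can be made in at most $p$ ways. The remaining steps lead towards $\gamma o$, and are forced. Hence
\[ W\leq\sum_{m=0}^{3n}2^{4n}p^{m+3}\binom{6n}{3n-m}p^{3n-m}\leq2^{10n}p^{3n+3}.\qedhere \]
\end{proof}

\subsection{The spectral gap}
The next lemma goes back to Frobenius.

\begin{lemma}\label{lem:frob}
A nontrivial complex representation of $Q$ has dimension at least $(p^n-1)/2$.
\end{lemma}

\begin{proof}
The conjugates of the upper unipotent subgroup $U\cong(F,+)$ generate $Q$, so $U$ acts nontrivially, and some nontrivial character $\psi$ of $U$ occurs. Conjugating by diagonal matrices, we see that $u\mapsto\psi(r^2u)$ occurs for every $r\in F^\times$. These are $(p^n-1)/2$ distinct characters.
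\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}\eqref{it:exp}]
For $\gamma\in P_0$, the neighbors of $\gamma\langle x\rangle$ in $T$ are the vertices $\gamma x^sy^{-s}\langle y\rangle$, with $s\in\bF_p$. So $T$ is the bipartite graph on two copies of $P_0$ in which $\gamma$ in the first copy is joined to each $\gamma x^sy^{-s}$ in the second. Let $Y$ be the bipartite graph on two copies of $Q$ in which $g$ is joined in the same way to each $g\,\bar\phi(x^sy^{-s})$. Every component of $Y$ is a copy of $K_n\backslash T$. Left multiplication by $Q$ preserves $Y$ and is transitive on each side.

Let $M$ be the $Q\times Q$ matrix counting edges from the first side to the second. The operator $MM^*$ on $\ell^2(Q)$ is positive semidefinite, commutes with left multiplication, and has the constants as eigenvectors with eigenvalue $p^2$. Let $\mu^2$, with $\mu\geq0$, be its largest eigenvalue on the orthogonal complement of the constants. The corresponding eigenspace in that complement is a representation of $Q$ with no nonzero invariant vector. By Lemma \ref{lem:frob}, its dimension is at least $p^n/4$. Every diagonal entry of $(MM^*)^{3n}$ equals $W$, and $|Q|\leq p^{3n}$. So Lemma \ref{lem:walks} gives
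\[ \tfrac14p^n\mu^{6n}\leq\tr\,(MM^*)^{3n}=|Q|\,W\leq2^{10n}p^{6n+3}, \]
and hence
\[ \Bigl(\frac{2\mu}{p}\Bigr)^{6n}\leq4p^3\Bigl(\frac{2^{16}}{p}\Bigr)^{n}. \]
Since $p>2^{16}$, we conclude that $\mu<p/2$ for all large $n$.

The adjacency eigenvalues of $Y$ are the singular values of $M$ and their negatives. Apart from one copy each of $p$ and $-p$, they therefore have absolute value less than $p/2$. It follows that $Y$ is connected, so $Y\cong K_n\backslash T$, and that $\lambda_1(K_n)>\frac12$.
\end{proof}

\subsection{An element of infinite order}
To finish, we imitate the reflection representations of Tits and Vinberg \cite{Vinberg}, with transvections in place of reflections.

\begin{proof}[Proof of Proposition \ref{prop:exist}\eqref{it:inf}]
Let $\theta\neq0$ be the image of $t$ in $F$, and let $z$ be an indeterminate. Let $e_1,e_2,e_3$ be the standard basis of $F(z)^3$, and define linear forms $\alpha_i$ by $\alpha_i(e_j)=c_{ij}$, where
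\[ (c_{ij})=\begin{pmatrix}0&1&\theta/z\\ \theta&0&1\\ z&\theta&0\end{pmatrix}. \]
Since $c_{ii}=0$, the map $v\mapsto v+\alpha_i(v)e_i$ has order $p$. Sending $x_i$ to it defines a representation $\rho\colon G\to\SL_3(F(z))$.

Let $i<j$, and note that $c_{ij}c_{ji}=\theta$. On the plane with basis $c_{ij}e_i,\,e_j$, the elements $x_i$ and $x_j$ act by the matrices $\bar\phi(x)$ and $\bar\phi(y)$. Both fix the complementary line $\ker\alpha_i\cap\ker\alpha_j$ pointwise. So $\rho$ kills the copy of $K_n$ in $P_{ij,0}$, and $\rho(G_0)$ is a quotient of $G_0(K_n,K_n,K_n)$. On the other hand,
\[ \tr\rho(x_1x_2x_3)=3+\sum_{i<j}c_{ij}c_{ji}+c_{12}c_{23}c_{31}=3+3\theta+z. \]
This is transcendental over $\bF_p$, so it is not a sum of roots of unity, and $\rho(x_1x_2x_3)$ has infinite order. Thus $\rho(G)$ is infinite, and so is its finite index subgroup $\rho(G_0)$.
\end{proof}

\end{document}
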